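\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Linf}{\mathbf L^\infty}
\newcommand{\Lloc}{\mathbf L^1_{\mathrm{loc}}}
\newcommand{\BVloc}{BV_{\mathrm{loc}}}
\newcommand{\Sp}[1]{\mathcal S_{#1}^{[AB]+}}
\newcommand{\Sm}[1]{\mathcal S_{#1}^{[AB]-}}
\newcommand{\Sb}[1]{\overline{\mathcal S}_{#1}^{\,[\overline B\,\overline A]+}}
\newcommand{\Att}{\mathcal A^{[AB]}(T)}
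\newcommand{\Abv}{\mathcal A_{bv}^{[AB]}(T)}

\title[Attainable profiles by comparison of potentials]{Attainable profiles for conservation laws with spatially discontinuous flux: a proof by comparison of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a scalar conservation law whose flux is given by two uniformly convex functions, one on each side of the interface $x=0$, and fix a connection $(A,B)$. Ancona and Talamini proved that a profile is attained at time $T$ by an $AB$-entropy solution exactly when it is a fixed point of the backward-forward solution operator, and that for non critical connections the initial datum can be chosen in $\BVloc$. We give a short proof of this theorem. It rests on one comparison principle for the potentials of solutions, which we derive directly from the entropy inequalities. The fixed point property follows by applying the principle three times, for critical and non critical connections alike. A fourth application yields the $BV$ bound.
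\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{align}
&u_t+f(x,u)_x=0,\qquad x\in\R,\quad t\ge 0,\label{conslaw}\\
&u(x,0)=u_0(x),\qquad\quad\ \, x\in\R,\label{initdat}
\end{align}
for a flux of the form
\begin{equation}\label{flux}
f(x,u)=\begin{cases} f_l(u),& x<0,\\ f_r(u),& x>0,\end{cases}
\qquad\quad f_l,f_r\in\mathcal C^2(\R),\qquad f_l'',\,f_r''\ge a>0 .
\end{equation}
The Kru\v zkov inequalities on the two sides of $x=0$ do not single out a solution. Uniqueness is restored by choosing an \emph{interface connection} $(A,B)$, which leads to the semigroup $\Sp t$ of \emph{$AB$-entropy solutions} \cite{AMG05,BKT}. Given $T>0$, we are interested in the \emph{attainable sets}
\[
\Att\doteq\big\{\Sp T u_0\,:\,u_0\in\Linf(\R)\big\},\qquad
\Abv\doteq\big\{\Sp T u_0\,:\,u_0\in(\Linf\cap\BVloc)(\R)\big\}.
\]
After the partial descriptions obtained in \cite{AG,AC}, Ancona and Talamini introduced a \emph{backward solution operator} $\Sm T$ (see Definition~\ref{def:back}) and established the following result.

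\begin{thm}[{\cite[Theorem 1.1]{AT}}]\label{thm:main}
Assume \eqref{flux}, and fix a connection $(A,B)$, a time $T>0$ and a profile $\omega\in\Linf(\R)$. Then the two statements
\begin{enumerate}
\item[(1)] $\omega\in\Att$,
\item[(2)] $\omega=\Sp T\circ\Sm T\,\omega$,
\end{enumerate}
are equivalent. When the connection is non critical, they are also equivalent to
\begin{enumerate}
\item[(1)$'$] $\omega\in\Abv$,
\end{enumerate}
so that in this case $\Att=\Abv$.
\end{thm}

The proof in \cite{AT} first classifies all attainable profiles by Ole\u\i nik-type inequalities and pointwise constraints. It then builds the backward and forward solutions for each class, using a duality between shocks, and it reaches the critical connections by approximation.

Here we prove Theorem~\ref{thm:main} without describing the profiles. Normalize the flux so that $f_l(A)=f_r(B)=0$, and attach to a solution $u$ a \emph{potential} $U$, with $U_x=u$ and $U_t=-f(x,u)$. Call a Lipschitz function $V$ a \emph{subsolution} if
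\[
V_t+f(x,V_x)\le 0\quad\text{a.e.},\qquad\quad t\mapsto V(0,t)\ \text{ is nonincreasing}.
\]
We show that $U$ is the largest subsolution with its initial values (Theorem~\ref{thm:comp}). The two assertions of Theorem~\ref{thm:main} then come from two operations on subsolutions.
\begin{itemize}
\item[(I)] \emph{Reflection.} Reversing space and time destroys the entropy conditions, but it carries subsolutions to subsolutions. This traps the potential of the backward-forward solution between two functions that agree at time $T$, and proves $(1)\Rightarrow(2)$.
\item[(II)] \emph{Averaging.} The mean of two time dilations of $U$ is a subsolution up to a quadratic error. This gives a one-sided bound on $U_{tt}$. For non critical connections the bound passes to $U_{xx}=u_x$ along characteristics, and proves $(2)\Rightarrow(1)'$.
\end{itemize}

We add some comments on the tools and on earlier work.
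\begin{itemize}[leftmargin=14pt]
\item We take for granted the well-posedness of \eqref{conslaw}--\eqref{initdat}, which is needed to state the theorem, and the classical theory of convex conservation laws with flux independent of $x$, as recalled in \S\,\ref{sec:char}. We use no result of \cite{AT} and no trace theorem at the interface. The pointwise classification in \cite[\S\,4]{AT} is a separate result, which our argument bypasses and does not reprove.
\item The trapping argument in (I) is known for Hamilton--Jacobi equations with continuous Hamiltonian. See Barron, Cannarsa, Jensen and Sinestrari \cite{BCJS}, Esteve and Zuazua \cite{EZ}, and in particular the abstract version of Misztela and Plaskacz \cite[\S\,3]{MP}. For conservation laws with continuous flux, related results are in \cite{CP,CPS,GZ}.
\item Potentials of $AB$-entropy solutions were represented by explicit Hopf--Lax type formulas in \cite{AMG07}. Cardaliaguet, Forcadel, Girard and Monneau \cite{CFGM} identified them with the flux-limited viscosity solutions of Imbert and Monneau \cite{IM}, for which a comparison theorem is available. Our subsolutions are modelled on those of \cite{IM}, and Theorem~\ref{thm:comp} is what these works lead one to expect. The point here is that it has a short direct proof which needs none of them. Characteristics that travel along the interface, as in \cite{AT2}, are not needed either.
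\item The $\Linf$ to $\BVloc$ smoothing for non critical connections was obtained by Ghoshal \cite{Gh} from the explicit formulas, and in \cite[\S\,6]{AT} from the classification. It can fail for critical connections \cite{ADGG}. The dilation in (II) adapts a classical device for regularizing and semiconcavity estimates \cite{BC,CS}.
\end{itemize}

The definitions and the classical facts that we use are gathered in \S\,\ref{sec:def}. Two lemmas on potentials are proved in \S\,\ref{sec:tools}, and the comparison principle in \S\,\ref{sec:comp}. We prove Theorem~\ref{thm:main} in \S\,\ref{sec:proof}, postponing the $BV$ bound to \S\,\ref{sec:BV}.

\section{Basic definitions and setting}\label{sec:def}

\subsection{Connections and $AB$-entropy solutions}
Let $\theta_l,\theta_r$ be the minimum points of $f_l,f_r$.

\begin{defi}[\textbf{Connection}]
A \emph{connection} is a pair $(A,B)$ with $A\le\theta_l$, $B\ge\theta_r$ and $f_l(A)=f_r(B)$. It is \emph{non critical} if $A<\theta_l$ and $B>\theta_r$. We set $c^{AB}(x)\doteq A$ for $x<0$, and $c^{AB}(x)\doteq B$ for $x>0$.
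\end{defi}

\begin{defi}[\textbf{$AB$-entropy solution}]\label{def:sol}
An \emph{$AB$-entropy solution} of \eqref{conslaw}--\eqref{initdat} is a function $u\in\Linf(\R\times[0,+\infty[\,)\cap\mathcal C^0([0,+\infty[\,;\Lloc(\R))$ with $u(\cdot,0)=u_0$, such that:
\begin{enumerate}
\item[(a)] $u$ solves \eqref{conslaw} in the sense of distributions on $\R\times\,]0,+\infty[$\,;
\item[(b)] $u$ satisfies the Kru\v zkov entropy inequalities for $f_l$ on $\{x<0\}$, and for $f_r$ on $\{x>0\}$;
\item[(c)] for all $0\le\phi\in\mathcal C^1_c(\R\times\,]0,+\infty[\,)$ one has
\begin{equation}\label{adapted}
\iint\Big\{|u-c^{AB}|\,\phi_t+\sgn(u-c^{AB})\big(f(x,u)-f(x,c^{AB})\big)\phi_x\Big\}\dif x\dif t\ge0 .
\end{equation}
\end{enumerate}
\end{defi}

For each $u_0\in\Linf(\R)$ there is exactly one such solution \cite{AMG05,BKT,GNPT}, and we write $\Sp t u_0\doteq u(\cdot,t)$. Definition~\ref{def:sol} is unaffected if the same constant is subtracted from $f_l$ and $f_r$. We therefore assume from now on that
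\begin{equation}\label{norm}
f_l(A)=f_r(B)=0 .
\end{equation}

\subsection{Backward solution operator}
Let $\overline A\ge\theta_l$ and $\overline B\le\theta_r$ be determined by $f_l(\overline A)=f_r(\overline B)=0$. The flux
\[
\overline f(x,u)\doteq f(-x,u)
\]
is again of the form \eqref{flux}. The pair $(\overline B,\overline A)$ is a connection for $\overline f$ with the normalization \eqref{norm}, and it is non critical whenever $(A,B)$ is. Hence everything we prove for $f$ and $(A,B)$ also holds for $\overline f$ and $(\overline B,\overline A)$. Denote the corresponding semigroup by $\Sb t$.

\begin{defi}[\textbf{Backward solution operator} \cite{AT}]\label{def:back}
For $\omega\in\Linf(\R)$ and $t\ge0$, set
\[
\Sm t\omega(x)\doteq\Sb t\big(\omega(-\,\cdot\,)\big)(-x).
\]
\end{defi}

\subsection{Backward characteristics}\label{sec:char}
We recall a classical result of Dafermos (\cite{D77}, \cite[Chapter~11]{D}).

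\begin{thm}\label{thm:daf}
Let $g\in\mathcal C^2(\R)$ satisfy $g''\ge a>0$, and let $u$ be the Kru\v zkov solution of $u_t+g(u)_x=0$ on the whole line with bounded initial datum. Then $u(\cdot,t)\in\BVloc(\R)$ for all $t>0$. Moreover, given $x\in\R$ and $t>0$, and setting $p\doteq u(x+,t)$ and $\xi(s)\doteq x-(t-s)g'(p)$, one has $u(\xi(s)\pm,s)=p$ for all $s\in\,]0,t[$\,.
\end{thm}

From now on $g$ stands for $f_l$ when we work in the half-plane $\{x\le0\}$, and for $f_r$ when we work in $\{x\ge0\}$. Its Legendre transform $g^*(v)\doteq\max_p\{pv-g(p)\}$ is of class $\mathcal C^2$ and satisfies
\begin{equation}\label{legendre}
(g^*)''\le 1/a,\qquad\quad (g^*)'(v)=p,\quad g^*(v)=pv-g(p)\quad\text{if }\ v=g'(p).
\end{equation}

Let $u$ be an $AB$-entropy solution. By Kru\v zkov's local uniqueness theorem \cite{K}, near any point $(x,t)$ with $x\ne0$, $t>0$, it coincides with a solution of the type considered in Theorem~\ref{thm:daf}, started at a slightly earlier time. In particular we may take $u(\cdot,t)$ right continuous on $\R\setminus\{0\}$. Given such a point, set
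\begin{equation}\label{char}
p\doteq u(x,t),\qquad v\doteq g'(p),\qquad \xi(s)\doteq x-(t-s)v .
\end{equation}
Let $\tau\in[0,t[$ be the least time such that $\xi\neq0$ on $]\tau,t]$, and let $y\doteq\xi(\tau)$. We call $(y,\tau)$ the \emph{foot} of $(x,t)$. By construction, $\tau=0$ or $y=0$. We can apply Theorem~\ref{thm:daf} repeatedly along $\xi$, with time steps bounded below as long as $|\xi|$ is bounded below. This gives
\begin{equation}\label{const}
u(\xi(s)\pm,s)=p\qquad\forall\,s\in\,]\tau,t[\,.
\end{equation}

\section{Technical tools: potentials and subsolutions}\label{sec:tools}

Let $u$ be an $AB$-entropy solution. By Definition~\ref{def:sol}(a) there is a Lipschitz function $U$ on $\R\times[0,+\infty[$\,, unique up to an additive constant, such that
\begin{equation}\label{pot}
U_x=u,\qquad U_t=-f(x,u)\qquad\text{a.e.}
\end{equation}
We call $U$ a \emph{potential} of $u$. Since $u$ is continuous in time with values in $\Lloc$, the function $U(\cdot,t)$ is a primitive of $u(\cdot,t)$ for every $t\ge0$.

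\begin{defi}[\textbf{Subsolution}]
A Lipschitz function $V$ on $\R\times[0,T]$ is a \emph{subsolution} (for the flux $f$) if $V_t+f(x,V_x)\le0$ a.e., and $V(0,\cdot)$ is nonincreasing.
\end{defi}

\subsection{The potential along the interface}
The next lemma is the only place where we use \eqref{adapted}.

\begin{lemma}\label{lem:interface}
Let $U$ be a potential of an $AB$-entropy solution $u$.
\begin{enumerate}
\item[(i)] $U(0,\cdot)$ is nonincreasing. Hence $U$ is a subsolution on every strip $\R\times[0,T]$.
\item[(ii)] Let $I\subset\,]0,+\infty[$ be an open interval and $\delta>0$. If $\sgn(x)(u-c^{AB})\ge0$ a.e.\ in $]-\delta,\delta[\,\times I$, then $U(0,\cdot)$ is constant on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $F\doteq f(x,u)$ and $\sigma\doteq\sgn(x)\sgn(u-c^{AB})$. By \eqref{norm}, we have $f_l\ge0$ on $]-\infty,A]$ and $f_r\ge0$ on $[B,+\infty[$\,. Thus $F\ge0$ where $\sigma=1$, and $F=0$ where $\sigma=0$. It follows that
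\begin{equation}\label{signs}
\sigma F\ge-F\quad\text{everywhere},\qquad\quad \sigma F=F\quad\text{where }\sigma\ge0 .
\end{equation}
Fix $0\le\psi\in\mathcal C^1_c(\,]0,+\infty[\,)$. By mollification, \eqref{adapted} holds for the Lipschitz test function $\phi(x,t)=\psi(t)\max\{1-|x|/\eps,0\}$. The term containing $\phi_t$ is $O(\eps)$, so that
\begin{equation}\label{lim1}
\limsup_{\eps\to0+}\frac1{2\eps}\int_0^{\infty}\!\!\int_{-\eps}^{\eps}\sigma F\,\psi\dif x\dif t\le0 .
\end{equation}
On the other hand, $F=-U_t$ and $U$ is continuous. An integration by parts in $t$ then gives
\begin{equation}\label{lim2}
\lim_{\eps\to0+}\frac1{2\eps}\int_0^{\infty}\!\!\int_{-\eps}^{\eps}F\,\psi\dif x\dif t=\int_0^\infty U(0,t)\,\psi'(t)\dif t .
\end{equation}
By \eqref{lim1} and the inequality in \eqref{signs}, the right-hand side of \eqref{lim2} is nonnegative. This proves (i). Under the assumption of (ii), take $\psi$ supported in $I$. The equality in \eqref{signs} shows that the same quantity is nonpositive. Hence it vanishes, which proves (ii).
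\end{proof}

\subsection{The potential along segments}

\begin{lemma}\label{lem:segments}
Let $U$ be a potential of an $AB$-entropy solution $u$, and let $V$ be a subsolution.
\begin{enumerate}
\item[(i)] If $0\le s<t\le T$, and if $x,z$ are both nonnegative or both nonpositive, then
\begin{equation}\label{ineq}
V(x,t)\le V(z,s)+(t-s)\,g^*\Big(\frac{x-z}{t-s}\Big).
\end{equation}
\item[(ii)] If $x\ne0$, $t>0$, and $(y,\tau)$ is the foot of $(x,t)$, then
\begin{equation}\label{eq}
U(x,t)=U(y,\tau)+(t-\tau)\,g^*\Big(\frac{x-y}{t-\tau}\Big).
\end{equation}
\item[(iii)] If in addition $y=0$, then $\sgn(x)\big(u(x,t)-c^{AB}(x)\big)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w\doteq(x-z)/(t-s)$, and shift the segment from $(z,s)$ to $(x,t)$ horizontally by $\eps$ into the open half-plane. By Fubini's theorem, for a.e.\ $\eps$ the time derivative of $V$ along the shifted segment satisfies almost everywhere
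\[
V_t+wV_x\le wV_x-g(V_x)\le g^*(w).
\]
Integrating and letting $\eps\to0$, we obtain \eqref{ineq}.

(ii) Use the notation \eqref{char}, so that $v=(x-y)/(t-\tau)$, and shift $\xi$ in the same way. By \eqref{pot}, for a.e.\ $\eps$ the derivative of $U$ along the shifted segment is $vu-g(u)$ almost everywhere. By \eqref{const} and \eqref{legendre}, this converges boundedly to $vp-g(p)=g^*(v)$ as $\eps\to0$. Integration over $]\tau,t[$ gives \eqref{eq}.

(iii) Set $\Phi(s)\doteq(t-s)\,g^*\big(x/(t-s)\big)$. For $\tau<s<t$ we apply \eqref{eq}, then \eqref{ineq} with $V=U$, and then Lemma~\ref{lem:interface}(i), to find
\[
U(0,\tau)+\Phi(\tau)=U(x,t)\le U(0,s)+\Phi(s)\le U(0,\tau)+\Phi(s).
\]
Therefore $0\le\Phi'(\tau)=v\,(g^*)'(v)-g^*(v)=g(p)$. Moreover, $g'(p)=x/(t-\tau)$ has the sign of $x$. If $x>0$, we thus have $p>\theta_r$ and $f_r(p)\ge f_r(B)$, whence $p\ge B$. If $x<0$, we have $p<\theta_l$ and $f_l(p)\ge f_l(A)$, whence $p\le A$.
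\end{proof}

\section{The comparison principle}\label{sec:comp}

\begin{thm}\label{thm:comp}
Let $(A,B)$ be any connection, let $U$ be a potential of an $AB$-entropy solution $u$, and let $V$ be a subsolution on $\R\times[0,T]$. If $V(\cdot,0)\le U(\cdot,0)$, then $V\le U$ on $\R\times[0,T]$.
\end{thm}

\begin{proof}
Set $D\doteq V-U$. Let $x\neq0$ and $0<t\le T$, and let $(y,\tau)$ be the foot of $(x,t)$. Subtracting \eqref{eq} from \eqref{ineq}, written with $(z,s)=(y,\tau)$, we get
\begin{equation}\label{foot}
D(x,t)\le D(y,\tau).
\end{equation}
Every foot lies on $\{t=0\}$, where $D\le0$, or on the interface. So it suffices to prove that $D(0,\cdot)\le0$.

If $D(x,t)>0$, then \eqref{foot} forces $\tau>0$, and hence $y=0$. By Lemma~\ref{lem:segments}(iii) we deduce that
\begin{equation}\label{outflow}
\sgn(x)(u-c^{AB})\ge0\qquad\text{on }\ \{D>0\}\cap\{x\neq0\}.
\end{equation}
Suppose now that $D(0,t_1)>0$ for some $t_1$, and let $t_0<t_1$ be the last earlier time at which $D(0,t_0)\le0$. Each point $(0,t)$ with $t_0<t<t_1$ has a neighborhood where $D>0$. By \eqref{outflow} and Lemma~\ref{lem:interface}(ii), the function $U(0,\cdot)$ is locally constant on $]t_0,t_1[$\,, and thus constant on $[t_0,t_1]$. Since $V(0,\cdot)$ is nonincreasing, we obtain $D(0,t_1)\le D(0,t_0)\le0$, a contradiction.
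\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Roadmap}
Since $\Sm T\omega\in\Linf(\R)$, the implication $(2)\Rightarrow(1)$ is immediate, and so is $(1)'\Rightarrow(1)$. It remains to prove $(1)\Rightarrow(2)$ for all connections (Part~1), and $(2)\Rightarrow(1)'$ for the non critical ones (Part~2).

\subsection{Part 1: $(1)\Rightarrow(2)$ for all connections}
For a function $V$ on $\R\times[0,T]$, define
\[
(\mathcal RV)(x,t)\doteq-V(-x,T-t).
\]
The map $\mathcal R$ is an involution and reverses inequalities. The gradient of $\mathcal RV$ at $(x,t)$ equals the gradient of $V$ at $(-x,T-t)$, and $\mathcal RV(0,\cdot)$ is nonincreasing if $V(0,\cdot)$ is. Hence $\mathcal R$ exchanges the subsolutions for $f$ with the subsolutions for $\overline f$. Recall also that every potential is a subsolution, by Lemma~\ref{lem:interface}(i).

Let $\omega=\Sp Tu_0$, and let $U$ be a potential of the solution with initial datum $u_0$.

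\smallskip\noindent
\textbf{Step 1} (\emph{backward}). The function $\mathcal RU$ is a subsolution for $\overline f$, and $\mathcal RU(\cdot,0)$ is a primitive of $\omega(-\,\cdot\,)$. Let $\overline U$ be the potential of $\Sb t\big(\omega(-\,\cdot\,)\big)$ with $\overline U(\cdot,0)=\mathcal RU(\cdot,0)$. Theorem~\ref{thm:comp}, applied to $\overline f$, gives $\mathcal RU\le\overline U$. Thus $W\doteq\mathcal R\overline U$ is a subsolution for $f$ that satisfies
\begin{equation}\label{W}
W\le U,\qquad\quad W(\cdot,T)=U(\cdot,T).
\end{equation}
By Definition~\ref{def:back}, $W(\cdot,0)$ is a primitive of $u_0^*\doteq\Sm T\omega$.

\smallskip\noindent
\textbf{Step 2} (\emph{forward}). Let $U^*$ be the potential of $\Sp tu_0^*$ with $U^*(\cdot,0)=W(\cdot,0)$. By \eqref{W} we have $U^*(\cdot,0)\le U(\cdot,0)$. Apply Theorem~\ref{thm:comp} to the subsolution $W$ and the potential $U^*$, and then to the subsolution $U^*$ and the potential $U$. This yields
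\[
W\le U^*\le U\qquad\text{on }\ \R\times[0,T].
\]
By \eqref{W}, the three functions coincide at $t=T$. Differentiating the identity $U^*(\cdot,T)=U(\cdot,T)$, we find $\Sp Tu_0^*=\omega$, which is (2).

\subsection{Part 2: $(2)\Rightarrow(1)'$ for non critical connections}
The connection $(\overline B,\overline A)$ is non critical as well. By Proposition~\ref{prop:BV} below, applied to $\overline f$, the function $\Sb T\big(\omega(-\,\cdot\,)\big)$ belongs to $\BVloc(\R)$, and so does its reflection $\Sm T\omega$. Thus (2) exhibits $\omega$ as an element of $\Abv$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{$BV$ bounds for non critical connections}\label{sec:BV}

\begin{prop}\label{prop:BV}
Let $(A,B)$ be a non critical connection, and let $u$ be an $AB$-entropy solution. Set
\[
\kappa\doteq\min\big\{|f_l'(A)|,\,f_r'(B)\big\}>0,\qquad\quad
\Lambda\doteq\max\big\{|f_l'(p)|,\,|f_r'(p)|\,:\,|p|\le\|u\|_{\Linf}\big\}.
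\]
Then, for every $T>0$, we have in the sense of distributions on $\R\setminus\{0\}$
\begin{equation}\label{oleinik}
\partial_xu(\cdot,T)\le C\doteq\frac{2}{aT}\max\Big\{1,\frac{\Lambda^2}{\kappa^2}\Big\}.
\end{equation}
In particular, $u(\cdot,T)\in\BVloc(\R)$.
\end{prop}

\begin{proof}
Let $U$ be a potential of $u$.

\smallskip\noindent
\textbf{Step 1} (\emph{second differences in time}). We claim that
\begin{equation}\label{time}
U(x,t+k)+U(x,t-k)-2U(x,t)\le\frac{\Lambda^2k^2}{a\,t}\qquad\forall\,x\in\R,\quad |k|<t .
\end{equation}
For $0\le\eps<1$, consider the function
\[
V(x,t)\doteq\frac{U(x,(1+\eps)t)+U(x,(1-\eps)t)}2-\frac{\Lambda^2\eps^2}{2a}\,t .
\]
Write $u_\pm\doteq u(x,(1\pm\eps)t)$ and $d\doteq|u_+-u_-|$. By \eqref{pot} and $g''\ge a$, we have almost everywhere
\begin{align*}
V_t+g(V_x)&=g\Big(\frac{u_++u_-}2\Big)-\frac{g(u_+)+g(u_-)}2-\frac\eps2\big(g(u_+)-g(u_-)\big)-\frac{\Lambda^2\eps^2}{2a}\\
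&\le-\frac{a d^2}8+\frac{\eps\Lambda d}2-\frac{\Lambda^2\eps^2}{2a}
=-\frac{(ad-2\Lambda\eps)^2}{8a}\le0 .
\end{align*}
Moreover, $V(0,\cdot)$ is nonincreasing by Lemma~\ref{lem:interface}(i). So $V$ is a subsolution on every strip, and $V(\cdot,0)=U(\cdot,0)$. Theorem~\ref{thm:comp} gives $V\le U$, which is \eqref{time} for $\eps=|k|/t$.

\smallskip\noindent
\textbf{Step 2} (\emph{second differences in space}). We claim that
\begin{equation}\label{space}
E\doteq U(x+h,T)+U(x-h,T)-2U(x,T)\le Ch^2\qquad\text{whenever }\ 0<h<|x| .
\end{equation}
Let $(y,\tau)$ be the foot of $(x,T)$, and let $v=(x-y)/(T-\tau)=g'(u(x,T))$. By \eqref{eq},
\begin{equation}\label{base}
U(x,T)=U(y,\tau)+(T-\tau)\,g^*(v).
\end{equation}

\smallskip\noindent
\textsc{Case 1:} $\tau\le T/2$. Apply \eqref{ineq} to $U$ on the two segments from $(y,\tau)$ to $(x\pm h,T)$. This gives
\[
U(x\pm h,T)\le U(y,\tau)+(T-\tau)\,g^*\Big(v\pm\frac h{T-\tau}\Big).
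\]
Add these inequalities and subtract twice \eqref{base}. Since $(g^*)''\le1/a$, we obtain
\[
E\le\frac{h^2}{a(T-\tau)}\le\frac{2h^2}{aT}\,.
\]

\smallskip\noindent
\textsc{Case 2:} $\tau>T/2$. Then $y=0$, and Lemma~\ref{lem:segments}(iii) implies $|v|\ge\kappa$. Set $k\doteq h/v$, and note that $|k|<|x|/|v|=T-\tau<\tau$. The two segments from $(0,\tau\mp k)$ to $(x\pm h,T)$ both have speed $v$, so \eqref{ineq} gives
\[
U(x\pm h,T)\le U(0,\tau\mp k)+(T-\tau\pm k)\,g^*(v).
\]
Add these inequalities and subtract twice \eqref{base}. The terms containing $g^*(v)$ cancel, and \eqref{time} yields
\[
E\le U(0,\tau+k)+U(0,\tau-k)-2U(0,\tau)\le\frac{\Lambda^2k^2}{a\tau}\le\frac{2\Lambda^2h^2}{aT\kappa^2}\,.
\]
This proves \eqref{space}.

\smallskip\noindent
\textbf{Step 3} (\emph{conclusion}). Divide \eqref{space} by $h^2$, integrate against a nonnegative test function with compact support in $\R\setminus\{0\}$, and let $h\to0$. This gives \eqref{oleinik}. Consequently, $x\mapsto u(x,T)-Cx$ is nonincreasing on each of the half-lines $]-\infty,0[$ and $]0,+\infty[$\,. Since this function is bounded on bounded sets, it has finite total variation on every bounded interval of $\R$, and the same is true of $u(\cdot,T)$.
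\end{proof}

\end{document}
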